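\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\HH{\mathbb{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\ud{\mathrm{d}}
\newcommand\e{\varepsilon}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\ma{\mathsf{a}}
\newcommand\mb{\mathsf{b}}
\newcommand\mc{\mathsf{c}}
\newcommand\md{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

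\title[Minimal Lee flows]{THE DYNAMICS OF LEE FLOWS: MINIMALITY IN HIGHER DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct closed real-analytic conformal symplectic manifolds of dimension $12$, and of dimension $8k$ for every $k\geq2$, on which every orbit of the Lee flow is dense. This answers a question of Allais and Arnaud. The examples are torus bundles built from surface subgroups of $\SL_2$ over rings of algebraic integers. We also answer two other questions of these authors: in dimension at least $4$, a component of the zero level of a non-zero Hamiltonian is never a strong attractor, and a Lee flow with completely resonant Lee form may have no periodic orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

An autonomous Hamiltonian flow on a closed symplectic manifold has fixed points, so it is never {\sl minimal}: some of its orbits are not dense. A minimal Reeb flow on a closed contact manifold of dimension at least $3$ would contradict the Weinstein conjecture. The situation is less clear in conformal symplectic geometry \cite{Vaisman}, which contains both settings.

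A conformal symplectic manifold $(M,\eta,\omega)$ carries a closed $1$-form $\eta$, the Lee form, and a non-degenerate $2$-form $\omega$ with $\ud\omega=\eta\wedge\omega$. Every function $H$ on $M$ generates a flow, and the flow of $H\equiv1$ is the {\sl Lee flow}. Up to a change of gauge and of the direction of time, every minimal conformal Hamiltonian flow is a Lee flow, because $\{H=0\}$ is invariant.

The dynamical study of these flows was undertaken by Allais and Arnaud \cite{AA}, see also the survey \cite{Arnaud}. They observed that the irrational linear flows of $\T^2$ are Lee flows. In every even dimension, they built Lee flows that are transitive, and others that have no periodic orbit. They left three questions open.
\begin{itemize}
\item Is there a minimal Lee flow in dimension greater than $2$ \cite[\S1]{AA}?
\item In dimension greater than $2$, can a connected component of $\{H=0\}$ be a strong attractor \cite[\S5.3]{AA}?
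\item Must a Lee flow have a periodic orbit when $\eta$ is {\sl completely resonant}, \emph{i.e.} when its periods form a discrete group \cite[\S1.1.2]{AA}?
\end{itemize}
Our main result answers the first one.

\begin{theorem}\label{thm:main}
In dimension $12$, and in dimension $8k$ for every $k\geq2$, there is a closed real-analytic conformal symplectic manifold whose Lee flow is minimal.
\end{theorem}

To our knowledge, the only earlier examples were those on $\T^2$, and the two natural ways of extending them are blocked.
\begin{itemize}
\item In dimension at least $4$, every closed $1$-form has mean zero along the Lee vector field (Section~\ref{se:attractors}). So a Lee flow is neither a suspension nor a linear flow.
\item On a twisted conformal symplectization, a closed Reeb orbit gives an invariant torus of the standard Lee flow \cite[\S4.4]{AA}. A minimal example of this type would disprove the Weinstein conjecture.
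\end{itemize}
Our method does not reach the other even dimensions, in particular dimension $4$.

The two remaining questions have negative answers, with short proofs. The next theorem was obtained in \cite[\S5.3]{AA} for components that are isolated and separating, or regular and normally hyperbolic.

\begin{theorem}\label{thm:attractor}
Let $H$ be a Hamiltonian on a closed connected conformal symplectic manifold $M$ of dimension at least $4$, and let $A\neq\emptyset,M$ be a strong attractor of its flow. Then $H$ vanishes at some point of the basin of $A$ that is not in $A$. In particular, $A$ is not a union of connected components of $\{H=0\}$.
\end{theorem}

\begin{proposition}\label{prop:resonant}
In every dimension $2n\geq4$, there is a closed conformal symplectic manifold with completely resonant Lee form whose Lee flow has no periodic orbit.
\end{proposition}

\subsection{The idea of the construction}
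Let $\cO$ be the ring of integers of a number field of degree $d$, and let $\Gamma\subset\SL_2(\cO)$ be a group that is cocompact Fuchsian at one real place. Together with the units of $\cO$, it acts on the torus $(\cO^2\otimes\R)/\cO^2$, which will be the fibre of a $4d$-dimensional manifold. At a second real place we keep the area form of $\R^2$. The units rescale it, and this creates the Lee class. At all the other places we add conjugate momenta $p_v$.

The Hamiltonian is a product of powers of norms $|p_v|_x$, which depend on a point $x$ of the hyperbolic plane. If the Fuchsian representation dominates its Galois conjugates at these places, the Hamiltonian has no critical point in $x$, and $x$ travels along curves that resemble horocycles. If moreover these conjugates have dense image, the flow is minimal on the base of the bundle. Two nearby orbits then drift apart along an irrational line of the fibre, and this forces minimality on the total space.

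\subsection{Earlier ideas that we use}
Rescaling a $2$-form by algebraic units is the mechanism behind the manifolds of Oeljeklaus and Toma \cite{OT}. Arnaud and F\'ejoz \cite{AF} combined an area form in irrational directions of a torus with a cotangent form in the other directions. Solvmanifolds like those of Proposition~\ref{prop:resonant} are known \cite{AO}; we only examine their Lee flows.

The motion in our fibres is a non-homogeneous relative of the unipotent flow studied by Elkies and McMullen \cite{EM}; for horocycle flows on flat bundles, see \cite{AD}. Ratner's theorems do not apply to it, but we borrow her idea of following the drift between nearby orbits \cite{Ratner}. The last step, which uses torsion points, comes from the proof of Furstenberg's $\times2,\times3$ theorem \cite{Furstenberg,Boshernitzan}. Contracting maps between Galois conjugates of a Fuchsian group appear in the theory of modular embeddings \cite{CW}, see also \cite{semi}. Bending by units is a known way to produce integral surface groups, see \emph{e.g.} \cite{Audibert}.

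\subsection{Structure of the article}
\begin{itemize}
\item Section~\ref{se:prelim} fixes the notation, proves Proposition~\ref{prop:resonant} and defines admissible groups.
\item Section~\ref{se:construction} attaches a Lee flow to every admissible group and computes its orbits.
\item Sections~\ref{se:base} and~\ref{se:fibre} prove that this flow is minimal, first on the base and then on the whole manifold.
\item Section~\ref{se:attractors} proves Theorem~\ref{thm:attractor}.
\item The appendix constructs admissible groups.
\end{itemize}

\section{Preliminaries}\label{se:prelim}

\subsection{Lee flows and symplectic covers}
We follow the conventions of \cite{AA}. The Hamiltonian vector field $X$ of $H$ is defined by $\iota_X\omega=\ud H-H\eta$. Since $\ud H\cdot X=\eta(X)H$, its flow $(\varphi_t)$ preserves $\{H=0\}$. The Lee vector field $L$ satisfies $\iota_L\omega=-\eta$.

\begin{lemma}\label{lem:quotient}
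Let $(W,\Omega)$ be a connected symplectic manifold and $h:W\to(0,\infty)$ a smooth function. Let a group $\Lambda$ act freely, properly discontinuously and cocompactly on $W$, multiplying both $\Omega$ and $h$ by a character $\chi:\Lambda\to(0,\infty)$. Then $\eta=-\ud\log h$ and $\omega=\Omega/h$ define a conformal symplectic structure on $\Lambda\backslash W$. The group of periods of $\eta$ is $\log\chi(\Lambda)$, and the Lee flow lifts to the Hamiltonian flow of $h$.
\end{lemma}

\begin{proof}
Both forms are $\Lambda$-invariant, and $\ud\omega=\eta\wedge\omega$. The periods of $\eta$ are the increments of $-\log h$ under $\Lambda$. The equation $\iota_L\omega=-\eta$ reads $\iota_L\Omega=\ud h$.
\end{proof}

\subsection{A completely resonant example}
The following proof is a simple model for Section~\ref{se:construction}.

\begin{proof}[Proof of Proposition~\ref{prop:resonant}]
Let $S\in\SL_{2n-1}(\Z)$ be the $(2n-2)$-th symmetric power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. There are linear coordinates $(x_j)_{|j|\leq n-1}$ on $\R^{2n-1}$ with $x_j\circ S=\varrho^jx_j$, where $\varrho=(7+3\sqrt5)/2$. On $(0,\infty)\times\R^{2n-1}$ we put
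\[
\Omega=\ud y\wedge\ud x_{1-n}+\sum_{j=1}^{n-1}\ud x_j\wedge\ud x_{1-j},\qquad h=y^{1/n}.
\]
The map $(y,x)\mapsto(\varrho^ny,Sx)$ multiplies $\Omega$ and $h$ by $\varrho$. With the integer translations, it generates a group to which Lemma~\ref{lem:quotient} applies, and the periods of $\eta$ form the group $\Z\log\varrho$. The Lee flow preserves the tori $\{y=\mathrm{const}\}$. On each of them it is a non-trivial linear flow along an eigenline of $S$. The eigenvalue $\varrho^{1-n}$ is irrational, so this line contains no non-zero integer vector and no orbit closes up.
\end{proof}

\subsection{Admissible groups}\label{ss:admissible}
Let $K$ be a number field of degree $d\geq3$ with ring of integers $\cO$. We assume that $K$ has two distinguished real places, called $0$ and $1$, and denote by $J\neq\emptyset$ the set of its other archimedean places. For an archimedean place $v$, we write $K_v=\R$ or $\C$ for the completion, $d_v=[K_v:\R]$, and $\gamma_v$ for the image of a number or a matrix $\gamma$. We put $G_J=\prod_{j\in J}\SL_2(K_j)$ and $\gamma_J=(\gamma_j)_{j\in J}$. The determinant of two vectors of $K_v^2$ is denoted by $[p,q]$.

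Let $\HH=\SL_2(\R)/\mathrm{SO}(2)$ be the hyperbolic plane of curvature $-1$, with origin $o$. A point $x=F\cdot o$ defines the norm $|p|_x=|F^{-1}p|$ on $K_1^2=\R^2$. We have $\dist(o,x)=2\log\|F\|$, and $x\mapsto\log|p|_x^2$ is $1$-Lipschitz for $p\neq0$. Likewise, a point of $\HH^3=\SL_2(\C)/\SU(2)$ defines a Hermitian norm on $\C^2$. We call a matrix {\sl elliptic} if it generates a relatively compact group.

A torsion-free subgroup $\Gamma\subset\SL_2(\cO)$ is {\sl admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The map $\gamma\mapsto\gamma_1$ sends $\Gamma$ onto a cocompact lattice of $\SL_2(\R)$.
\item[(A2)] For each $j\in J$, there are Euclidean or Hermitian norms $(|\cdot|_x)_{x\in\HH}$ on $K_j^2$ such that $|\gamma_jp|_{\gamma_1x}=|p|_x$ for $\gamma\in\Gamma$, and such that $x\mapsto\log|p|_x^2$ is $\ell_j$-Lipschitz for every $p\neq0$, where
\[
\ell:=\sum_{j\in J}d_j\ell_j<1.
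\]
\item[(A3)] The image of $\Gamma$ in $G_J$ is dense.
\item[(A4)] There is $g\in\Gamma\setminus\{1\}$ such that $g_j$ is elliptic for all $j\in J$, and
\begin{itemize}
\item[(a)] either $g_0$ is elliptic;
\item[(b)] or $\tr g_0=\tr g_1$ and all the places in $J$ are complex.
\end{itemize}
\end{enumerate}
An equivariant $\ell_j$-Lipschitz map from $\HH$ to the hyperbolic space of $\SL_2(K_j)$ provides norms as in (A2). The four conditions pass to subgroups of finite index, because $G_J$ is connected and $g$ can be replaced by a power.

Theorem~\ref{thm:main} follows from the next two statements. The first is proved in the appendix, and the second in Sections~\ref{se:construction} to~\ref{se:fibre}.

\begin{proposition}\label{prop:existence}
Admissible groups exist over some field of degree $d$ for $d=3$ and for every even $d\geq4$.
\end{proposition}

\begin{theorem}\label{thm:admissible}
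If there is an admissible group over a field of degree $d$, then there is a closed real-analytic conformal symplectic manifold of dimension $4d$ whose Lee flow is minimal.
\end{theorem}

We fix an admissible group $\Gamma$ and make two normalizations.

First, we may assume that the norms in (A2) are real-analytic in $x$. Indeed, let us average $|p|_y^2$ over $y$ against a smooth radial bump function supported in the ball of radius $\e$ about $x$. The translation along the geodesic from $x$ to $x'$ moves the points of this ball by at most $\cosh(\e)\dist(x,x')$. So we get smooth equivariant norms with constant $\ell_j\cosh\e$. Their squares form a section of an analytic vector bundle over the closed surface $\Gamma\backslash\HH$, which we approximate in the $C^1$ topology by an analytic section. Both steps increase $\ell$ as little as we wish.

Second, we put $\beta=(1-\ell)/(1+\ell)$. Replacing $g$ by a power, we assume that
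\begin{equation}\label{eq:g}
g_1e=\lambda e,\quad g_1e'=\lambda^{-1}e',\quad [e,e']=1,\quad \lambda^\beta\geq2,\quad(1-\ell)\lambda\geq4,
\end{equation}
for some basis $(e,e')$ of $\R^2$ and some $\lambda>1$.

\section{The Lee flow of an admissible group}\label{se:construction}

\subsection{The manifold}
Let
\[
V=\prod_vK_v^2,\qquad\cP=\prod_{v\neq0}(K_v^2\setminus\{0\}),\qquad W=\HH\times\cP\times V,
\]
where $v$ runs over the archimedean places. Then $\cO^2$ is a lattice of $V$, and $\dim W=4d$. We regard each $K_v^2$ as a subspace of $V$.

Let $U\subset\cO^\times$ be any subgroup of finite index whose elements are positive at the places $0$ and $1$, and let $\chi(u)=u_0^2$. The group $\Lambda=\cO^2\rtimes(\Gamma\times U)$ acts on $W$ by
\begin{equation}\label{eq:action}
(y,\gamma,u)\cdot(x,p,q)=\big(\gamma_1x,\ \chi(u)u^{-1}\gamma p,\ u\gamma q+y\big).
\end{equation}
Here $u$ and $\gamma$ act at the place $v$ through $u_v$ and $\gamma_v$, whereas $\chi(u)$ is the same real scalar at every place.

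\begin{lemma}
The actions of $\Gamma\times U$ on $\HH\times\cP$ and of $\Lambda$ on $W$ are free, properly discontinuous and cocompact.
\end{lemma}

\begin{proof}
The map $(x,p)\mapsto(x,(\log|p_v|_x)_{v\neq0})\in\HH\times\R^{1+|J|}$ is proper. It is equivariant if $\Gamma$ acts on the first factor of the target, and $u\in U$ translates the second by $(\log\chi(u)-\log|u_v|)_{v\neq0}$. This vector is the image of $(\log|u_v|)_{v\neq0}$ by the linear map $(y_v)\mapsto(-y_v-2\sum_{v'\neq0}d_{v'}y_{v'})$, whose eigenvalues are $-1$ and $1-2d$. By Dirichlet's unit theorem, $U$ therefore acts faithfully as a lattice of translations. This proves the first assertion, and the second follows.
\end{proof}

Thus $M=\Lambda\backslash W$ is a closed manifold. It is a bundle over $B=(\Gamma\times U)\backslash(\HH\times\cP)$ with fibre the torus $V/\cO^2$.

\subsection{The conformal symplectic structure}
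For $(x,p)\in\HH\times\cP$, let $r=|p_1|_x$, and let $w\in\R^2$ be the vector that is $x$-orthogonal to $p_1$ and satisfies $[p_1,w]=1$. Writing a matrix as the pair of its columns, we have
\begin{equation}\label{eq:frame}
x=(p_1/r,\ rw)\cdot o .
\end{equation}
We put $\kappa=2/(2d-1)$ and
\begin{gather*}
h=\Big(\prod_{v\neq0}|p_v|_x^{d_v}\Big)^\kappa,\qquad\alpha=hr^2[\ud w,w],\\
\Omega=\ud\Big(\alpha+\sum_{v\neq0}\re[p_v,\ud q_v]\Big)+\Omega_0,
\end{gather*}
where $\Omega_0$ is the standard area form in the variable $q_0\in\R^2$.

The action \eqref{eq:action} multiplies $h$ by $(\chi(u)^{d-1}u_0)^\kappa=\chi(u)$. The form $r^2[\ud w,w]$ is invariant under $\SL_2(\R)$ and under the multiplication of $p_1$ by a positive constant. It follows that the action multiplies $\Omega$ by $\chi(u)$ as well.

Let $\Theta(x)=\sum_{j\in J}d_j\log|p_j|_x$. This function of $x$ is $\ell/2$-Lipschitz, and
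\begin{equation}\label{eq:level}
\kappa^{-1}\log h=\log r+\Theta(x).
\end{equation}
When $p$ and $w$ are fixed, the point \eqref{eq:frame} describes a geodesic at speed $2$ in the parameter $\log r$. So the derivative $\mu$ of $\Theta$ with respect to $\log r$ satisfies
\begin{equation}\label{eq:mu}
|\mu|\leq\ell<1 .
\end{equation}
Hence $r\mapsto h$ is an increasing diffeomorphism of $(0,\infty)$, and $(p,w,h)$, subject to $[p_1,w]=1$, are global coordinates on $\HH\times\cP$. In these coordinates, $P:=hr^2$ satisfies $\partial_hP>0$.

On $\HH\times\{p\}$ we can write $w=w^0+sp_1$ with $w^0$ fixed. There $\alpha=P\,\ud s$, so $\ud\alpha=\partial_hP\,\ud h\wedge\ud s$ does not vanish. Since $\alpha$ does not involve $q$, the form $\Omega$ is symplectic. Lemma~\ref{lem:quotient} now gives a real-analytic conformal symplectic structure on $M$.

\subsection{The orbits}
By an {\sl orbit} in $W$, we mean an unparametrized orbit of the Hamiltonian flow of $h$. For $z=(p,w,h)\in\HH\times\cP$ and $s\in\R$, let
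\[
z_s=(p,\ w+sp_1,\ h).
\]
For $t>0$, let $\psi_t(x,p_1,p_J)=(x,t^{-3}p_1,t^{-2}p_J)$. This map commutes with $\Gamma$.

\begin{lemma}\label{lem:orbits}
For every $z=(p,w,h)$, there are curves $c_1(s)\in K_1^2$ and $c_J(s)\in\prod_{j\in J}K_j^2$, vanishing at $s=0$, with the following properties.
\begin{enumerate}
\item For all $t>0$ and $q\in V$, the orbit of $(\psi_t(z),q)$ is
\[
s\mapsto\big(\psi_t(z_s),\ q+tc_1(s)+c_J(s)\big).
\]
\item For $s\geq0$,
\[
c_1(s)=\tau(s)(w+sp_1)-\big(\Phi(s)+O(s)\big)p_1,\qquad\Phi(s)=\int_0^s\tau,\quad\tau(s)=\int_0^sm,
\]
where $hr(z_s)^2\leq m(s)\leq\frac{2}{1-\ell}hr(z_s)^2$.
\item There is $C\geq1$ such that $C^{-1}s^\beta\leq\tau(s)\leq Cs^C$ for $s\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinates $(p,w,h)$. Let $E_+,E_0,E_-$ be the vector fields on $\{(p_1,w)\}=\SL_2(\R)$ with values $(0,p_1)$, $(p_1,-w)$ and $(w,0)$. The dual coframe is $[\ud w,w]$, $[\ud p_1,w]$, $[p_1,\ud p_1]$, and $\iota_{E_+}\ud[\ud w,w]=2[\ud p_1,w]$. Therefore
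\[
\iota_{E_+}\ud\alpha=\big[\ud p_1,\ (2P-E_0P)w+(E_-P)p_1\big]-\ud_JP-\partial_hP\,\ud h,
\]
where $\ud_J$ is the partial differential in $p_J$. Define $\dot q\in V$ by
\[
\dot q_0=0,\qquad\dot q_1=(2P-E_0P)w+(E_-P)p_1,\qquad\sum_{j\in J}\re[\ud p_j,\dot q_j]=-\ud_JP .
\]
The contraction of $\Omega$ with $E_++\dot q\,\partial_q$ is then $-\partial_hP\,\ud h$. The integral curves of this complete vector field are thus the orbits. As $\dot q$ does not depend on $q$, we get (1) for $t=1$. The general case follows because the map
\[
(z;q_0,q_1,q_J)\mapsto(\psi_t(z);\ t^{-1}q_0,\ tq_1,\ q_J)
\]
multiplies both $\Omega$ and $h$ by $t^{-2}$.

To prove (2), we differentiate \eqref{eq:level} with $h$ fixed. Flowing along $E_0$ for a given time has the same effect on \eqref{eq:frame} as subtracting this time from $\log r$. So $E_0\log r+\mu(E_0\log r-1)=0$, and
\[
m:=2P-E_0P=2P(1-E_0\log r)=\frac{2hr^2}{1+\mu}.
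\]
With $r$ fixed, $E_-$ moves the point \eqref{eq:frame} at speed $r^{-2}$. So $(1+\mu)|E_-\log r|\leq\ell r^{-2}/2$, which gives $|E_-P|\leq h/(1-\ell)$. Integrating $\dot q_1$ by parts along $z_s$ gives (2).

For (3), write $r=r(z_s)$ with $s\geq0$. By \eqref{eq:frame}, the point of $\HH$ corresponding to $z_s$ is at distance at most $\log(r^{-2}+(1+s^2)r^2)$ from $(p_1,w)\cdot o$. Hence \eqref{eq:level} gives
\[
|\log r^2|\leq\ell\log\big(r^{-2}+(1+s^2)r^2\big)+O(1).
\]
If $r\geq1$, we obtain $r^2=O((1+s)^{2\ell/(1-\ell)})$. If $r\leq1$, we obtain $r^{-2}=O(1)$ or $r^{-2(1+\ell)}=O((1+s)^{2\ell})$, according to which term under the logarithm is larger. In both of these cases $r^{-2}=O((1+s)^{1-\beta})$. It remains to integrate.
\end{proof}

\section{Minimality on the base}\label{se:base}

\subsection{A dense orbit}
We use the theorem of Hedlund \cite{Hedlund}, in the form given by Greenberg \cite{Greenberg}: the orbit of a non-zero vector under a cocompact lattice of $\SL_2(\R)$ is dense in $\R^2$.

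For $\gamma\in\Gamma$, let $\left(\begin{smallmatrix}\ma&\mb\\\mc&\md\end{smallmatrix}\right)$ be the matrix of $\gamma_1$ in the basis $(e,e')$. In a discrete group, two hyperbolic elements with one common eigenline have the same two eigenlines. If $\ma$ or $\md$ vanished, this would apply to $g$ and $\gamma g\gamma^{-1}$, so $\gamma_1$ would exchange $\R e$ and $\R e'$ and have finite order. Hence $\ma\md\neq0$. Similarly, $\mb\mc\neq0$ unless $\gamma$ commutes with $g$. With $T_n=\lambda^{2n}$, we have
\begin{equation}\label{eq:conj}
(g^n\gamma g^{-n})_1=\begin{pmatrix}\ma&\mb T_n\\\mc/T_n&\md\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:dense}
If $p\in\cP$ and $p_1\in\R e$, then $\Gamma p$ is dense in $\cP$.
\end{lemma}

\begin{proof}
Since $G_J$ acts transitively on $\prod_{j\in J}(K_j^2\setminus\{0\})$, it suffices to prove that the closure $Z$ of $\Gamma\cdot(e,1)$ in $(\R^2\setminus\{0\})\times G_J$ is the whole space. The group $\R^*\times G_J$ acts on this space on the right, and commutes with $\Gamma$. Hence
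\[
S:=\{(t,k)\in\R^*\times G_J\ |\ (te,k)\in Z\}=\{(t,k)\ |\ Z\cdot(t,k)\subset Z\}
\]
is a closed semigroup. It contains $(\lambda,g_J)^n$ for all $n\in\Z$. Letting $n\to+\infty$ in \eqref{eq:conj} along a sequence with $g_J^n\to1$, we see that $(\ma,\gamma_J)\in S$ for every $\gamma\in\Gamma$. Multiplying by the element attached to $\gamma^{-1}$, we get $(\ma\md,1)\in S$.

Let $Q$ be the closure of $\langle g_J\rangle$. The quotient of $\R^*\times Q$ by $\langle(\lambda,g_J)\rangle$ is a compact group, and a closed subsemigroup of a compact group is a group. So $S\cap(\R^*\times Q)$ is a group, and $S_1=\{t\ |\ (t,1)\in S\}$ is a closed subgroup of $\R^*$.

Take $\gamma$ not commuting with $g$. The product of the diagonal entries of $(\gamma g^n\gamma^{-1})_1$ is
\[
t_n=1-\ma\mb\mc\md\,(\lambda^n-\lambda^{-n})^2\in S_1 .
\]
The ratio $t_{n+1}/t_n$ tends to $\lambda^2$, and equals $\lambda^2$ for at most one $n$. So $S_1$ is not discrete, and it contains $(0,\infty)$.

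It follows that $(1,\gamma_J^2)\in S$ for every $\gamma\in\Gamma$. By (A3), $S$ contains $(1,k^2)$ for every $k\in G_J$. The squares generate the connected group $G_J$ as a semigroup, so $S\supset(0,\infty)\times G_J$. Thus $Z\supset\Gamma e\times G_J$, and we conclude by Hedlund's theorem.
\end{proof}

\subsection{The flow on $B$}
The Lee flow projects to a flow on $B$. By Lemma~\ref{lem:orbits}, its lifted orbits are the fibres of $(p,w,h)\mapsto(p,h)$. So the closed invariant subsets of $B$ correspond to the closed subsets of $\cP\times(0,\infty)$ that are invariant under the action
\[
(\gamma,u)\cdot(p,h)=\big(\chi(u)u^{-1}\gamma p,\ \chi(u)h\big).
\]

\begin{proposition}\label{prop:base}
The flow on $B$ is minimal.
\end{proposition}

\begin{proof}
Let $Z\subset\cP\times(0,\infty)$ be the closure of the orbit of a point $(p,h)$. Let $I\subset(0,\infty)$ be a compact interval with non-empty interior. It suffices to find $h'\in I$ with $\cP\times\{h'\}\subset Z$.

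The vectors $(\log\chi(u),(\log|u_j|)_{j\in J})$, $u\in U$, form a lattice of $\R\times\R^J$. Its projection to $\R$ is injective and has rank at least $2$, so it has dense image. Hence, for any open interval $I'$, the sets $I'\times(-R,R)^J$, $R>0$, cover the quotient torus, and by compactness one of them does. Consequently, every point of $\R^J$ lies within a fixed distance of $(\log|u_j|)_{j\in J}$ for some $u\in U$ with $\chi(u)h\in I$.

By \eqref{eq:level} and \eqref{eq:mu}, there are $x_n\in\HH$ with $\prod_{v\neq0}|p_v|_{x_n}^{d_v}\to0$. Choose $\gamma^{(n)}\in\Gamma$ sending $x_n$ into a fixed compact set. Then $\prod_{v\neq0}|(\gamma^{(n)}p)_v|^{d_v}\to0$ for the standard norms. We now apply the units given by the previous paragraph. They multiply this product by the bounded factor $\chi(u)^{1/\kappa}$. We obtain points $(p^{(n)},h_n)\in Z$ with $h_n\in I$, such that the $|p^{(n)}_j|$, $j\in J$, are bounded away from $0$ and $\infty$, and therefore $p_1^{(n)}\to0$.

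After extracting a subsequence and applying a fixed element of $\Gamma$, we may assume that the line $\R p_1^{(n)}$ converges to a line different from $\R e'$. Choose $k_n$ with $1\leq\lambda^{k_n}|p_1^{(n)}|\leq\lambda$. Since $g_J$ is elliptic, a subsequence of $(g^{k_n}p^{(n)},h_n)$ converges to a point $(p',h')\in Z$ with $p'_1\in\R e$ and $h'\in I$. Lemma~\ref{lem:dense} gives $\cP\times\{h'\}\subset Z$.
\end{proof}

\section{Minimality of the Lee flow}\label{se:fibre}

Let $\cX\subset W$ be the preimage of a non-empty closed invariant subset of $M$. By Proposition~\ref{prop:base}, $\cX$ projects onto $\HH\times\cP$. We study its set of differences
\[
\cY=\{(z,\delta)\in W\ |\ (z,q)\in\cX\text{ and }(z,q+\delta)\in\cX\text{ for some }q\in V\}.
\]
It is closed because $V/\cO^2$ is compact, and it is invariant under $\Lambda$. By Lemma~\ref{lem:orbits}(1), the condition $(z,\delta)\in\cY$ does not depend on the coordinate $w$ of $z$, so we also write it $(p,h,\delta)\in\cY$. The main step is the following.

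\begin{proposition}\label{prop:differences}
We have $\cY=W$.
\end{proposition}

\subsection{Choosing two nearby orbits}
We fix a point $z=(p,w,h)$ with $p_1=e$ and $w=e'$. In case (b) of (A4), we take each $p_j$, $j\in J$, to be an eigenvector of $g_j$. Let $c_1$, $m$, $\tau$ and $\Phi$ be given by Lemma~\ref{lem:orbits}. Given a constant $C_0$, we say that an integer $n\geq1$ is {\sl good} if
\[
2\tau(T_{n-1})\leq\tau(T_n)\qquad\text{and}\qquad\tau(T_{n+1})\leq C_0\tau(T_n).
\]

\begin{lemma}\label{lem:good}
For a suitable $C_0$, there are infinitely many good integers. In case (b), every $n\geq1$ is good.
\end{lemma}

\begin{proof}
Let $\varrho_n=\tau(T_{n+1})/\tau(T_n)$. By Lemma~\ref{lem:orbits}(3) and \eqref{eq:g}, we have $\varrho_n\geq2$ infinitely often, and $\varrho_n\leq C_0$ infinitely often for some $C_0\geq2$. If $\varrho_{n_0}\geq2$, the first $n>n_0$ with $\varrho_n\leq C_0$ is good.

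In case (b), the function $\Theta$ is $g_1$-invariant. Use the coordinates $(s,r)$ on $\HH$ given by \eqref{eq:frame} with $p_1=e$ and $w=e'+se$. Then $g_1$ acts by $(s,r)\mapsto(\lambda^2s,r/\lambda)$, and it decreases $\log r+\Theta$ by $\log\lambda$. By \eqref{eq:mu},
\[
\lambda^{-1/2}\leq r(z_{\lambda^2s})/r(z_s)\leq\lambda^{\ell/(1-\ell)}.
\]
So $\lambda^2m(\lambda^2s)/m(s)$ is bounded above, and it is at least $(1-\ell)\lambda/2\geq2$. The same bounds hold for $\tau(\lambda^2s)/\tau(s)$.
\end{proof}

In the next lemma and in its application, we omit the index of the sequences.

\begin{lemma}\label{lem:pairs}
There is $t_*\geq1$ with the following property. For every $R\geq1$, there are sequences of good integers $n\to\infty$, of parameters $t>t'$ tending to $t_*$, and of points $(\psi_{t'}(z),q)$ and $(\psi_t(z),q+\delta)$ of $\cX$ such that, with $\e=t-t'$,
\begin{enumerate}
\item $\delta\to0$;
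\item $\e T_n\tau(T_n)$ converges to a finite limit $R'\geq R$;
\item for every $\gamma\in\Gamma$, $\max_{0\leq k\leq n}|(g^k\gamma g^{-k})_0\,\delta_0|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX_t\subset V$ be the fibre of $\cX$ above $\psi_t(z)$. It is non-empty and $\cO^2$-invariant.

\emph{Case (a).} The map $t\mapsto\cX_t/\cO^2$ is upper semicontinuous, with values in the compact subsets of a torus. Such a map is continuous for the Hausdorff distance at a residual set of points \cite{Fort}. Let $t_*\geq1$ be one of them. For good $n$, we take $t'=t_*$ and $\e=R/(T_n\tau(T_n))$. By continuity we can achieve (1), and (3) follows because $g_0$ is elliptic.

\emph{Case (b).} We take $t_*=1$. The eigenvalues of $g_0$ are $\lambda^{\pm1}$. Let $\pi(\delta)$ be the coordinate of $\delta_0$ along the contracted vector of an eigenbasis. By the analogue of \eqref{eq:conj} at the place $0$, property (3) follows from (1) and $T_n\pi(\delta)\to0$.

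For each $t$, choose $q(t)\in\cX_t$ in a fixed bounded fundamental domain of $\cO^2$. Let $\nu>0$ be small. Cut this domain into $C_\nu$ pieces of diameter at most $\nu$, and cut each piece into $N$ slabs on which $\pi$ varies by $O(1/N)$. Among $C_\nu N+1$ equally spaced points of $[1,1+\nu]$, there are two, $t>t'$, such that $q(t)$ and $q(t')$ lie in the same slab. Then $\delta=q(t)-q(t')$ satisfies
\[
|\delta|\leq\nu,\qquad\pi(\delta)=O(1/N),\qquad\frac{\nu}{C_\nu N}\leq\e\leq\nu .
\]
Let $n$ be the least integer with $\e T_n\tau(T_n)\geq R$. It is large when $\nu$ is small, and $\e T_n\tau(T_n)\leq\lambda^2C_0R$ by Lemma~\ref{lem:good}. For fixed $\nu$ and $R$, Lemma~\ref{lem:orbits}(3) then gives $T_n^{1+\beta}=O(N)$. So $T_n|\pi(\delta)|\leq\nu$ if $N$ is large enough. We let $\nu\to0$ and extract a subsequence.
\end{proof}

\subsection{The drift between the two orbits}

\begin{proof}[Proof of Proposition~\ref{prop:differences}]
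Let $h_*=t_*^{-2}h$, and consider the closed set
\[
D=\{\xi\in\R\ |\ (p',h_*,\xi p'_1)\in\cY\text{ for every }p'\in\cP\}.
\]
We first show that $D$ contains arbitrarily long intervals. Fix $R\geq1$, take the sequences of Lemma~\ref{lem:pairs}, and write $\delta_1=\delta'e+\delta''e'$.

\emph{Step 1: the time scale.} We claim that, along a subsequence, there are integers $k\leq n$ with $k\to\infty$ such that the functions
\[
\sigma\mapsto-\sigma T_k\delta''-\e\Phi(\sigma T_k),\qquad\sigma\in[0,\lambda^2],
\]
converge uniformly to a function $f$ whose image is an interval of length at least $R/(4\lambda^2)$.

Suppose first that $T_n\delta''$ converges to a finite limit $\xi_0$ along a subsequence. We take $k=n$. Since $n$ is good, the functions $\sigma\mapsto\Phi(\sigma T_n)/(T_n\tau(T_n))$ are $C_0$-Lipschitz on $[0,\lambda^2]$. They vanish at $0$, and their slope is at most $1/2$ on $[0,\lambda^{-2}]$ and at least $1$ on $[1,\lambda^2]$. We extract a uniform limit. The slope of $-f$ is then at most $\xi_0+R'/2$ on the first interval, and at least $\xi_0+R'$ on the second. Either $\xi_0+R'/2\leq-R/4$ or $\xi_0+R'\geq R/4$, and the claim follows.

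Otherwise $T_n|\delta''|\to\infty$. Let $k$ be the least integer with $T_k|\delta''|\geq R$. Then $k\to\infty$ and $T_k/T_n\to0$, so eventually $\e\Phi(\sigma T_k)\leq\e\lambda^2T_k\tau(T_n)$, which tends to $0$. Along a subsequence the limit $f$ is linear, with slope of modulus at least $R$. This proves the claim.

\emph{Step 2: returning to a compact set.} Let $\gamma\in\Gamma$, with entries $\ma,\mb,\mc,\md$ as in Section~\ref{se:base}, and let $\sigma=-\mb/\ma$. Since $\gamma_1^{-1}e'=\ma(e'+\sigma e)$, these numbers $\sigma$ are dense in $\R$. Fix $\gamma$ with $\sigma\in[0,\lambda^2]$, and put
\[
s=\sigma T_k,\qquad\hat\gamma=g^k\gamma g^{-k}.
\]
By \eqref{eq:conj},
\begin{equation}\label{eq:return}
\hat\gamma_1e\to\ma e,\qquad\hat\gamma_1(e'+se)=e'/\ma .
\end{equation}
Moreover $\hat\gamma_J$ is bounded in $G_J$. Along a subsequence, $\psi_t(\hat\gamma z_s)$ and $\psi_{t'}(\hat\gamma z_s)$ therefore converge to the same point $(p',w',h_*)$, with $p'_1=t_*^{-3}\ma e$.

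We follow the orbits of our two points of $\cX$ up to the parameter $s$, and apply $\hat\gamma$. By Lemma~\ref{lem:orbits}(1), we get points of $\cX$ above $\psi_t(\hat\gamma z_s)$ and $\psi_{t'}(\hat\gamma z_s)$ whose fibre coordinates differ by $\hat\gamma(\delta+\e c_1(s))$. The components of this vector at the place $0$ and at the places of $J$ tend to zero, by Lemma~\ref{lem:pairs}. At the place $1$, Lemma~\ref{lem:orbits}(2) gives
\[
\delta_1+\e c_1(s)=\big(\delta'-s\delta''-\e\Phi(s)+O(\e s)\big)e+\big(\delta''+\e\tau(s)\big)(e'+se).
\]
Here $\e s=O(1/\tau(T_n))$ and $\e\tau(s)\leq C_0\e\tau(T_n)=O(1/T_n)$ tend to zero. By Step~1 and \eqref{eq:return},
\[
\hat\gamma(\delta+\e c_1(s))\to f(\sigma)\ma e=t_*^3f(\sigma)p'_1 .
\]
We translate both points by the same element of $\cO^2$ to keep them bounded, and pass to the limit. This gives $(p',h_*,t_*^3f(\sigma)p'_1)\in\cY$. Now $\cY$ is closed and $\Gamma$-invariant, and $\Gamma p'$ is dense in $\cP$ by Lemma~\ref{lem:dense}. Hence $t_*^3f(\sigma)\in D$. This holds for a dense set of $\sigma\in[0,\lambda^2]$, so $D$ contains an interval of length $R/(4\lambda^2)$.

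\emph{Step 3: filling the fibres.} Let $p'\in\cP$ be such that the slope of $p'_1$ is finite and is not in the image of $K$ in $K_1=\R$. The characters of $V/\cO^2$ have the form $q\mapsto\exp(2\pi i\operatorname{Tr}[y,q])$, where $y\in K^2$ and $\operatorname{Tr}$ is the trace of $K\otimes\R$ over $\R$. None of them is trivial on $\R p'_1$, except for $y=0$. So this line defines a minimal linear flow on the torus. Since $D$ contains arbitrarily long intervals, $Dp'_1+\cO^2$ is dense in $V$. Thus $\cY$ contains the whole fibre above $(p',h_*)$. The points of $\cP\times(0,\infty)$ with this property form a closed invariant set, which is everything by Proposition~\ref{prop:base}.
\end{proof}

\subsection{Torsion points}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
We must show that $\cX=W$. For $N\geq1$, let $\Gamma_N\subset\Gamma$ and $U_N\subset U$ be the subgroups of elements congruent to the identity modulo $N$. The group $\Gamma_N$ is admissible. So Propositions~\ref{prop:base} and~\ref{prop:differences} apply to the finite cover
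\[
M_N=\big(\cO^2\rtimes(\Gamma_N\times U_N)\big)\backslash W .
\]
The translations $q\mapsto q+\delta$, for $\delta\in N^{-1}\cO^2$, descend to $M_N$ and commute with its Lee flow.

Choose a minimal set of this flow inside the image of $\cX$, and let $\cX'\subset\cX$ be its preimage. For $\delta\in N^{-1}\cO^2$, the translate $\cX'+\delta$ is again the preimage of a minimal set. It meets $\cX'$ by Proposition~\ref{prop:differences}, so it equals $\cX'$. Since $\cX'$ projects onto $\HH\times\cP$, every fibre of $\cX$ contains a coset of $N^{-1}\cO^2$. This holds for every $N$ and $\cX$ is closed, so $\cX=W$.
\end{proof}

\section{Attractors and the zero level}\label{se:attractors}

Let $H$ be a Hamiltonian on a closed connected conformal symplectic manifold of dimension $2n\geq4$, with vector field $X$ and flow $(\varphi_t)$. On $\{H\neq0\}$, put $\omega'=\omega/|H|$ and $\eta'=\eta-\ud\log|H|$. Then $\ud\omega'=\eta'\wedge\omega'$ and $\iota_X\omega'=-\operatorname{sign}(H)\eta'$. Therefore
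\begin{equation}\label{eq:flux}
\iota_X\omega'^n=-\operatorname{sign}(H)\frac{n}{n-1}\,\ud(\omega'^{\,n-1}).
\end{equation}
By Stokes' theorem, every closed $1$-form $\zeta$ with compact support in $\{H\neq0\}$ satisfies
\begin{equation}\label{eq:mean}
\int\zeta(X)\,\omega'^n=\int\zeta\wedge\iota_X\omega'^n=0 .
\end{equation}
For $H\equiv1$, this is the property mentioned in the introduction. Formula \eqref{eq:flux} has no analogue for $n=1$, which explains why surfaces behave differently.

As in \cite{AA}, a set $A$ is a {\sl strong attractor} if there is an open set $\mathcal U$ with $\varphi_t(\overline{\mathcal U})\subset\mathcal U$ for all $t>0$ and $A=\bigcap_{t>0}\varphi_t(\mathcal U)$.

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
Suppose that $H$ does not vanish on $\mathcal U\setminus A$. Let $f:M\to[0,1]$ be a smooth function that is supported in $\mathcal U$ and equal to $1$ near $A$. For every $s$, the form $\ud(f\circ\varphi_s)$ has compact support in $\{H\neq0\}$. We apply \eqref{eq:mean} to it and integrate in $s$, which gives
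\[
\int_{\{H\neq0\}}(f\circ\varphi_t-f)\,\omega'^n=0,\qquad\forall t>0.
\]
For large $t$ we have $f\circ\varphi_t=1$ on $\mathcal U$, so the integrand is non-negative. It is positive on the open set $\{0<f<1\}\subset\mathcal U\setminus A$. This set is non-empty, because $M$ is connected and $A\neq\emptyset,M$. This is a contradiction.

So there is $x\in\mathcal U\setminus A$ with $H(x)=0$. The closure of its forward orbit is a connected subset of $\{H=0\}$ that meets $A$ and is not contained in $A$. This proves the last assertion.
\end{proof}

\appendix

\section{Existence of admissible groups}

We prove Proposition~\ref{prop:existence}.

\subsection{A cubic example}
Let $K=\Q(\theta)$ with $\theta^3+\theta^2-2\theta-1=0$. It has three real places, which we label so that $J=\{2\}$ and
\[
\theta_1=2\cos\tfrac{6\pi}7\approx-1.802,\qquad\theta_2=2\cos\tfrac{2\pi}7\approx1.247,\qquad\theta_0=2\cos\tfrac{4\pi}7\approx-0.445 .
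\]
The numbers $\theta$ and $a=1-\theta-\theta^2$ are units, with $a^{-1}=1-\theta^2$ and $a-a^{-1}=-\theta$. Put $k=(2-\theta)/\theta^2\in\cO$, $m=1+k$, and
\[
A=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}m&k\\m&m\end{pmatrix}.
\]
Then $\det B=m$, and the matrices
\[
BAB^{-1}=\begin{pmatrix}ma-ka^{-1}&k\theta\\-m\theta&ma^{-1}-ka\end{pmatrix},\qquad\frac{B^2}{m}=\begin{pmatrix}m+k&2k\\2m&m+k\end{pmatrix}
\]
belong to $\SL_2(\cO)$. Let $\Gamma$ be a torsion-free subgroup of finite index in the group generated by $A$ and these two matrices. It embeds with finite index in $\Delta=\langle A,B\rangle\subset\mathrm{PGL}_2(K)$.

\emph{Condition (A1).} For $v=1,2$, define $\alpha_v,\beta_v>0$ by $\sinh^2\alpha_v=\theta_v^2/4$ and $\sinh^2\beta_v=k_v$. Up to scalars and to a simultaneous conjugation in $\mathrm{GL}_2(\R)$,
\[
A_v=\begin{pmatrix}e^{\alpha_v}&0\\0&e^{-\alpha_v}\end{pmatrix},\qquad B_v=\begin{pmatrix}\cosh\beta_v&\sinh\beta_v\\\sinh\beta_v&\cosh\beta_v\end{pmatrix}.
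\]
In the Klein disc, these are the translations of lengths $2\alpha_v$ and $2\beta_v$ along the two coordinate axes. They pair the opposite sides of the rectangle
\[
\Pi_v=[-\tanh\alpha_v,\tanh\alpha_v]\times[-\tanh\beta_v,\tanh\beta_v],
\]
and each pairing just changes the sign of one coordinate. Since
\[
\sinh\alpha_v\sinh\beta_v=\tfrac12\sqrt{2-\theta_v}<1,
\]
the rectangle lies in the open disc, and this number is the cosine of its four angles. For $v=1$ the angles are $\pi/14$, so their sum is $2\pi/7$. By Poincar\'e's polygon theorem, $\Delta$ is discrete at the place $1$, with fundamental domain $\Pi_1$.

\emph{Condition (A2).} We have $\theta_2^2<\theta_1^2$ and $k_2\approx0.484<k_1\approx1.171$. So the positive diagonal linear map sending $\Pi_1$ onto $\Pi_2$ has norm $\ell_2<1$. It is the composition of a linear self-map of the disc, which does not increase the Hilbert metric, and of the homothety of ratio $\ell_2$, which is $\ell_2$-Lipschitz for this metric. It also respects the side pairings. Its restriction to $\Pi_1$ therefore extends to a $\Delta$-equivariant $\ell_2$-Lipschitz map of the hyperbolic plane.

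\emph{Conditions (A3) and (A4).} The commutator $C=ABA^{-1}B^{-1}$ has trace $2-k\theta^2=\theta$. Both $A^{-1}$ and $A^{-1}C$ have trace $a+a^{-1}$. By the Cayley--Hamilton theorem,
\[
\big(\tr(A^{-1}C^3)\big)^2=(\theta^2+4)(\theta^2-\theta-1)^2 .
\]
At the places $1,2,0$, this number is approximately $118.8$, $2.66$ and $0.53$. So $A^{-1}C^3$ has infinite order and is elliptic at the places $2$ and $0$. A positive power $g$ of it lies in $\Gamma$ and satisfies (A4)(a). The closure of $\Gamma$ at the place $2$ contains the circle group generated by $g_2$, and its conjugate by a positive power of $A_2$. These circles have different fixed points, so they generate $\SL_2(\R)$. This is (A3).

\subsection{Fields of even degree}
We refer to \cite{MR} for quaternion algebras and arithmetic Fuchsian groups. Let $k\geq2$, and let $F$ be a totally real field of degree $k$. Let $\mathcal D$ be a quaternion algebra over $F$ that is split at exactly one real place $\iota$. Let $\Gamma^0$ be a torsion-free subgroup of finite index in the norm one group of an order of $\mathcal D$. At the place $\iota$, it is the group of a closed orientable hyperbolic surface. A separating simple closed geodesic gives a splitting
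\[
\Gamma^0=\Gamma'*_{\langle g\rangle}\Gamma'',
\]
where $\Gamma'$ and $\Gamma''$ are non-abelian free groups.

A quadratic extension of $F$ splits $\mathcal D$ as soon as no ramified place of $\mathcal D$ splits in it. By weak approximation, we can choose such an extension $K$, not isomorphic to $F(g)$, in which $\iota$ splits. Then $K$ has degree $d=2k$. It has two real places $0$ and $1$, both above $\iota$, and a set $J$ of $k-1$ complex places, one above each other real place of $F$.

We identify $\mathcal D\otimes_FK$ with $\mathrm{M}_2(K)$, and denote by $\mathcal M$ the $\cO$-span of our order. For $j\in J$, the image of $\Gamma^0$ in $\SL_2(K_j)$ is relatively compact, so it fixes a point $o_j\in\HH^3$.

\emph{The bending element.} The field $E=K(g)$ is biquadratic over $F$, with $4$ real and $2k-2$ complex places. Its unit group has rank $2k+1$, and that of $K$ has rank $k$. So the group $Z$ of elements of determinant $1$ in $\cO[g]\subset\mathcal M$ has rank $k+1$. We extend each $j\in J$ to an embedding $\tilde\jmath:E\to\C$, and put $l_j(\zeta)=\log|\tilde\jmath(\zeta)|$ for $\zeta\in Z$. Since $o_j$ lies on the axis of $g_j$, we have $\dist(o_j,\zeta_jo_j)=2|l_j(\zeta)|$.

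Under every $\tilde\jmath$, complex conjugation induces the same automorphism of $E/F$, namely the one that is non-trivial on both $K$ and $F(g)$. The automorphism of $E/K$ inverts the elements of $Z$. Hence $l_j(\zeta)=0$ if and only if $\zeta$ is fixed by the product of these two automorphisms, \emph{i.e.} $\zeta\in F(g)$. The group $Z\cap F(g)$ has rank $1$ by Dirichlet's theorem. So the image of $(l_j)_{j\in J}:Z\to\R^{k-1}$ has rank $k$ and is not discrete, and its non-zero elements have no zero coordinate.

We can thus choose $\zeta\in Z$ such that all the $l_j(\zeta)$ are non-zero and as small as we wish. Put
\[
\Gamma^\zeta=\langle\Gamma',\zeta\Gamma''\zeta^{-1}\rangle\subset\mathcal M .
\]
Any two orders are commensurable, so $\Gamma=\Gamma^\zeta\cap\SL_2(\cO)$ has finite index in $\Gamma^\zeta$. It suffices to check (A1)--(A4) for $\Gamma^\zeta$.

\emph{Conditions (A1) and (A4).} At the place $1$, the group $\Gamma^\zeta$ is obtained from $\Gamma^0$ by a Fenchel--Nielsen twist along our geodesic. So it is again a torsion-free cocompact lattice. The element $g$ satisfies (A4)(b), because $\tr g\in F$.

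\emph{Condition (A2).} In the twisted surface, our geodesic has an embedded collar whose width depends only on its length, hence not on $\zeta$. Remove the lifts of this collar from $\HH$. We send the component stabilized by $\Gamma'$ to $o_j$, and the adjacent component stabilized by $\zeta\Gamma''\zeta^{-1}$ to $\zeta_jo_j$. We send the strip between them to the segment $[o_j,\zeta_jo_j]$, affinely in the signed distance to the axis of $g_1$. This segment is fixed pointwise by $g_j$, so the map extends equivariantly to $\HH$. Its Lipschitz constant is $2|l_j(\zeta)|$ divided by the width of the collar. Hence (A2) holds when the $l_j(\zeta)$ are small.

\emph{Condition (A3).} The closure of $\Gamma'$ in $\prod_{j\in J}\operatorname{Stab}(o_j)\simeq\SU(2)^J$ maps onto each factor, because the proper closed subgroups of $\SU(2)$ are virtually abelian. Suppose that it is not the whole product. By Goursat's lemma applied to its Lie algebra, the adjoint actions of $\Gamma'$ at two places $i\neq j$ are isomorphic. In particular $(\tr g_i)^2=(\tr g_j)^2$. But $(\tr g)^2$ exceeds $4$ at exactly one place of $F$. So it generates $F$ and its conjugates are distinct, a contradiction.

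The same argument applies to $\Gamma''$. The closure of $\Gamma^\zeta$ in $G_J$ therefore contains, in each factor, the stabilizers of the two distinct points $o_j$ and $\zeta_jo_j$. They generate $\SL_2(\C)$. This proves (A3), and completes the proofs of Proposition~\ref{prop:existence} and Theorem~\ref{thm:main}.\qed

\end{document}
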